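\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\btheta}{{\boldsymbol{\theta}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\title{Quantum Annealing with Pinned Replicas\\ for Variational Bayes Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a form of quantum annealing for variational Bayes (QAVB) inference whose advantage over simulated annealing for variational Bayes (SAVB) can be proved. The two ends of the replica chain are pinned to given states, and the updates remain in closed form. For every corpus in latent Dirichlet allocation (LDA), the output is as good as any recombination of the two states, up to an explicit cut term and $\eps$ per token. When the token--topic graph is planar with bounded degree, repeated runs come within $\eps$ per token of the global optimum in linear time. On an explicit corpus of this kind, SAVB and both earlier forms of QAVB miss the optimum by a constant per token, for every schedule and with exponentially many restarts.
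\end{abstract}

\section{Introduction}

A number of studies have used annealing to keep variational Bayes (VB) inference \citep{Attias99} out of poor local optima. \citet{Katahira08} carried the deterministic annealing of \citet{Ueda95} over to VB, which gives SAVB, and \citet{Mandt16} developed further tempering schemes. \citet{Sato09} introduced QAVB. They added a transverse field \citep{Kadowaki98} to the model and obtained, through the Suzuki--Trotter expansion \citep{Suzuki76}, a ring of interacting SAVB runs, or \emph{replicas}. In their experiments on LDA \citep{Blei03}, the ring reached a better variational free energy than SAVB restarted for the same time.

\citet{Miyahara18} later formulated QAVB directly with density matrices and without replicas. We call their method \emph{static QAVB}. They reported that it outperforms SAVB on Gaussian mixtures and left a rigorous analysis open. \citet{Miyahara23} added experiments and proposed an adiabatic mechanism. There is theory for thermal annealing in particular models \citep{Fogliani26} and for VB in topic models with a suitable initialization \citep{Awasthi15}. However, we know of no theorem that bounds the free energy reached by any form of QAVB, or that separates it from SAVB.

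The purpose of this paper is to prove such theorems for a new form of QAVB. We keep the Hamiltonian of \citet{Sato09} and make three changes. We open the ring and pin its ends to two states $A$ and $B$, such as the outputs of two SAVB runs. We take the weak-field limit, in which annealing ends. We also keep the correlation of each data point along the chain. The result, \emph{pinned QAVB} (PQAVB), is a classical algorithm, and one iteration costs about as much as one iteration of QAVB. For $N$ data points we show the following.
\begin{enumerate}
\item Restarting can only choose between $A$ and $B$. PQAVB competes with all $2^N$ states that take some data points from $A$ and the rest from $B$ (Theorem~\ref{thm:main}). In standard LDA it does so for every corpus, with numbers of replicas and iterations that are polylogarithmic in the size of the problem.
\item Repeating PQAVB against random states comes within $\eps N$ of the global optimum on every corpus that can be cut into small pieces. The algorithm is not told the pieces (Theorem~\ref{thm:global}).
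\item On an explicit corpus, PQAVB comes within $\eps N$ of the optimum in time $O(N)$. SAVB, static QAVB, and QAVB with any fixed number of replicas stay $\Omega(N)$ away after $e^{\Omega(N)}$ restarts, whatever their schedules (Theorem~\ref{thm:sep}).
\end{enumerate}
The second and third results concern LDA in which each topic has a prescribed set of possible words.

Several ingredients come from other fields. Open boundaries in imaginary time were studied for quantum Monte Carlo by \citet{Isakov16}. Combining two solutions through a binary problem is the fusion move of \citet{Lempitsky10}, and our cut term is analogous to the truncation of non-submodular terms by \citet{Rother05}. Monotone chains of states underlie the Lov\'asz extension \citep{Lovasz83,Bach19}, which \citet{ElHalabi20} used for approximately submodular minimization. Lemma~\ref{lem:shift} was suggested by the shift argument for spatially coupled systems \citep{Yedla14}. Covering problems were encoded in LDA by \citet{Sontag11}. Bounds like ours can also be reached by explicit submodular minimization or planar decomposition; see \citet{Koehler19} and \citet{Lipton80}. What we add is a quantum annealing iteration, made only of VB steps, that provably attains them, and a proof that the earlier annealing methods do not.

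The rest of the paper is arranged as follows. Section~\ref{sec:pre} fixes notation and Section~\ref{sec:mot} motivates the pinning. Section~\ref{sec:alg} derives PQAVB, Section~\ref{sec:res} proves the guarantees, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

The data are $\bx=(x_1,\dots,x_N)$, and the pairs $(x_i,z_i)$ are independent given the parameters $\btheta$. The latent class $z_i$ lies in a set $\cK_i\subseteq\{1,\dots,K\}$ of \emph{admissible} classes. A \emph{state} $q=(q_1,\dots,q_N)$ consists of a distribution $q_i$ on each $\cK_i$. It is \emph{hard} if every $q_i$ is a point mass. With $H$ denoting entropy, let
\begin{align}
U(q)&=-\log\int p(\btheta)\exp\Big\{\sum_{i,k}q_{ik}\log p(x_i,z_i=k|\btheta)\Big\}d\btheta,\label{eq:U}\\
E(q)&=U(q)-\sum_iH(q_i),\qquad E^*=\min_qE(q).
\end{align}
The VB-M step takes $q(\btheta)$ proportional to the integrand in \eqref{eq:U}. The \emph{energy} $E(q)$ is the negative variational free energy after this step. The step also yields the fields
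\[
h_{ik}(q)=\bbE_{q(\btheta)}\log p(x_i,z_i=k|\btheta)=-\partial U/\partial q_{ik},
\]
and the ordinary VB-E step is $q_{ik}\propto e^{h_{ik}}$. The function $U$ is concave by H\"older's inequality, and we assume that it is twice continuously differentiable. A hard state $\sigma$ has $E(\sigma)=U(\sigma)=-\log p(\bx,\sigma)$. Running times count arithmetic operations and evaluations of special functions.

In LDA, data point $i$ is a token of word $w_i$ in document $d_i$. Topic proportions have a symmetric Dirichlet prior with parameter $\alpha$. Topic $k$ has a symmetric Dirichlet prior with parameter $\eta$ on a set of words $V_k$, so that $\cK_i=\{k:w_i\in V_k\}$. In \emph{standard} LDA every $V_k$ is the whole vocabulary $V$. Let $\Psi$ be the logarithm of the gamma function and let $\psi=\Psi'$. In terms of the usual expected counts,
\begin{equation}
U(q)=\text{const}-\sum_{d,k}\Psi(\alpha+n_{dk})-\sum_{k}\sum_{w\in V_k}\Psi(\eta+n_{kw})+\sum_k\Psi(\eta|V_k|+n_k).\label{eq:lda}
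\end{equation}
We index all three kinds of count by $c$ and abbreviate \eqref{eq:lda} as $\text{const}+\sum_c\pm\Psi(a_c+n_c)$. We write $n_c=\sum_iq_{ic}$, where $q_{ic}$ is the contribution of token $i$. Each count belongs to a single topic, and each $q_{ik}$ contributes to three counts.

Fix $\lambda\ge1$ such that $\lambda\ge\log|\cK_i|$ for all $i$, and such that the values $\psi(a_c+n_c(q))$, over all $c$ and $q$, lie in an interval of length $\lambda$. In standard LDA we can take
\[
\lambda=O\big(1+1/\alpha+1/\eta+\log(N+K+\alpha+\eta|V|)\big).
\]
By \eqref{eq:lda}, $|h_{ik}-h_{ik'}|\le3\lambda$. Hence moving one $q_i$ by total variation distance $v$ changes $U$ by at most $3\lambda v$. An arbitrary change of one $q_i$ changes $E$ by at most $4\lambda$.

\section{Motivation for Pinning the Replicas}\label{sec:mot}

This section is informal. Suppose that two SAVB runs on LDA end at $A$ and $B$, and that they differ in several unrelated groups of topics. For example, $A$ may merge two topics about finance while $B$ merges two about sports. We would like to keep the better answer in each group. A restart has to get all groups right at once, which becomes exponentially unlikely as their number grows.

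A ring of replicas can exchange this information, but it can also settle with all replicas at the same poor optimum. If the ends of a chain are pinned to $A$ and $B$, each group must pass from its state in $A$ to its state in $B$ somewhere along the chain. The cost of the passage hardly depends on where it occurs. The passage therefore slides until the better of the two states occupies most of the chain. Different groups slide in different directions, and a typical replica carries the better state of every group. No barrier has to be climbed during the iteration, because the chain already runs over it.

\section{Pinned Quantum Annealing for Variational Bayes Inference}\label{sec:alg}

We first obtain a variational objective from the transition amplitude between $A$ and $B$. We then derive the updates and the two properties of them that the proofs use.

\subsection{Introducing the Boundary Condition}

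As in \citet{Sato09}, let $\cH_{\rm c}$ be diagonal with entries $-\log p(\bx,\sigma)$. Let $\cH_{\rm q}$ have entry $-\Gamma$ between assignments that differ at exactly one data point, and zero elsewhere. Suppose for the moment that $A$ and $B$ are hard, with indicator vectors $\sigma_A$ and $\sigma_B$, and that they differ at $n$ data points. In place of the trace of $e^{-\beta(\cH_{\rm c}+\cH_{\rm q})}$ we consider the amplitude
\[
Z=\sigma_A^T\,e^{-\beta\cH_{\rm q}/m}\big(e^{-\beta\cH_{\rm c}/m}e^{-\beta\cH_{\rm q}/m}\big)^m\sigma_B .
\]
This is a sum over replicas $\sigma_1,\dots,\sigma_m$. Between neighbouring replicas, a data point has weight $1+O(\Gamma)$ if it keeps its class and $\beta\Gamma/m+O(\Gamma^2)$ if it changes to a given other class. At leading order in $\Gamma$, each of the $n$ points changes exactly once and the others never change. Thus
\[
Z=\Big(\frac{\beta\Gamma}{m}\Big)^n\big(Z_0+O(\Gamma)\big),\qquad
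Z_0=\sum_{\tau\in\{0,\dots,m\}^n}\exp\Big\{-\frac\beta m\sum_{j=1}^mU(\sigma_j)\Big\},
\]
where point $i$ follows $A$ in the replicas $j\le\tau_i$ and follows $B$ in the others. We treat the \emph{flip times} $\tau_i$ as the latent variables.

\subsection{Derivation}

Give the flip times independent distributions $\pi_i$ on $\{0,\dots,m\}$, and put
\[
t_{j,i}=\sum_{l<j}\pi_i(l),\qquad j=0,\dots,m+1 .
\]
The vectors $t_j$ increase from $t_0=0$ to $t_{m+1}=1$. From now on $A$ and $B$ are arbitrary states and $D=B-A$. For $t\in[0,1]^N$ define $q(t)_i=A_i+t_iD_i$ and
\[
W(t)=U(q(t))-\sum_i\big[(1-t_i)H(A_i)+t_iH(B_i)\big].
\]
The function $W$ is concave. By concavity of $H$ we have $W(t)\ge E(q(t))$, with equality at the vertices of the cube. PQAVB minimizes
\begin{equation}
G[\pi]=\frac\beta m\sum_{j=1}^mW(t_j)-\sum_iH(\pi_i).\label{eq:G}
\end{equation}
When $A$ and $B$ are hard and $i$ ranges over the points where they differ, Jensen's inequality and the concavity of $U$ give $\log Z_0\ge-G[\pi]$. For general states we take \eqref{eq:G} as the definition.

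Let $\pi^-$ and $t_j^-$ be the current values. One ordinary VB-M step in replica $j$ gives
\begin{equation}
g_{j,i}=\partial_iW(t_j^-)=-\sum_kD_{ik}\,h_{ik}(q(t_j^-))+H(A_i)-H(B_i).\label{eq:M}
\end{equation}
Replacing each $W(t_j)$ in \eqref{eq:G} by its tangent at $t_j^-$ and minimizing gives the E step
\begin{equation}
\pi_i(l)\propto\exp\Big\{-\frac\beta m\sum_{j=l+1}^mg_{j,i}\Big\}.\label{eq:E}
\end{equation}
With cumulative sums this takes $O(m)$ operations per data point. Algorithm~\ref{alg} summarizes the method. It needs no schedule for $\Gamma$ and no repeated projection of class labels. The labels of $B$ can be matched to those of $A$ once at the start, and the results below hold for any matching.

\begin{algorithm}[t]
\caption{Pinned QAVB with inputs $A$, $B$, $\beta$, $m$, $L$.}\label{alg}
\begin{algorithmic}[1]
\STATE Set every $\pi_i$ to the uniform distribution on $\{0,\dots,m\}$.
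\FOR{$L$ iterations}
\STATE VB-M step: for $j=1,\dots,m$, compute $g_j$ by \eqref{eq:M}.
\STATE VB-E step: for $i=1,\dots,N$, update $\pi_i$ by \eqref{eq:E}.
\STATE Evaluate $E(q(t_j))$ for $j=1,\dots,m$.
\ENDFOR
\STATE Return the state $\hat q$ of lowest energy among $A$, $B$ and all evaluated states.
\end{algorithmic}
\end{algorithm}

\subsection{Estimates Along the Chain}

Let $\gamma\ge1$ bound all $|\partial_iW|$ on the cube. In LDA we can take $\gamma=4\lambda$. By \eqref{eq:E},
\begin{equation}
\log\frac{\pi_i(l)}{\pi_i(l-1)}=\frac\beta m\,g_{l,i},\qquad l=1,\dots,m.\label{eq:ratio}
\end{equation}

\begin{lemma}\label{lem:conv}
No iteration increases $G$. If $\beta\ge1$, then in one of the first $L$ iterations the numbers $e_i=\max_l\pi_i(l)+\max_j|t_{j,i}-t^-_{j,i}|$ satisfy
\[
\frac1N\sum_ie_i\le\frac{2\gamma\beta}m+\sqrt{\frac{\gamma\beta}{2L}} .
\]
\end{lemma}
\begin{proof}
Since $W$ is concave, the tangent replacement gives an upper bound on $G[\pi']$ that is exact at $\pi'=\pi^-$. This bound equals a constant plus $\sum_i\KL(\pi_i'\|\pi_i)$. Hence
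\[
G[\pi^-]-G[\pi]\ge\sum_i\KL(\pi_i^-\|\pi_i).
\]
The initial $\pi$ has maximal entropy and $W$ varies by at most $\gamma N$, so $G$ can decrease by at most $\beta\gamma N$ in total. Some iteration therefore has $\sum_i\KL(\pi_i^-\|\pi_i)\le\beta\gamma N/L$. In that iteration, the inequalities of Pinsker and Cauchy--Schwarz give $\sum_i\max_j|t_{j,i}-t_{j,i}^-|\le N\sqrt{\gamma\beta/(2L)}$.

Put $v=\gamma\beta/m$. By \eqref{eq:ratio}, $\pi_i(l')\ge\pi_i(l)e^{-v|l-l'|}$. Summing over $l'$ and using $vm\ge1$ gives
\[
1\ge\pi_i(l)\sum_{k=0}^me^{-vk}\ge\pi_i(l)\,\frac{1-e^{-1}}{v}.
\]
Thus $\pi_i(l)\le2v$.
\end{proof}

The next lemma is the quantitative form of the sliding described in Section~\ref{sec:mot}. We write $\bar S$ for the complement of a set $S$ of data points.

\begin{lemma}\label{lem:shift}
After any E step and for every $S$, the numbers
\[
\Theta_j=\sum_{i\in S}\sum_{l=1}^jg_{l,i}\,\pi_i(l-1)-\sum_{i\in\bar S}\sum_{l=j}^mg_{l,i}\,\pi_i(l)
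\]
satisfy $\frac1m\sum_{j=1}^m\Theta_j\le N/\beta$.
\end{lemma}
\begin{proof}
Apply $a\log(b/a)\le b-a$ to \eqref{eq:ratio} and telescope:
\begin{align*}
\frac\beta m\sum_{l=1}^jg_{l,i}\pi_i(l-1)&\le\sum_{l=1}^j\big[\pi_i(l)-\pi_i(l-1)\big]\le\pi_i(j),\\
-\frac\beta m\sum_{l=j}^mg_{l,i}\pi_i(l)&\le\sum_{l=j}^m\big[\pi_i(l-1)-\pi_i(l)\big]\le\pi_i(j-1).
\end{align*}
Each right-hand side sums over $j$ to at most one.
\end{proof}

\section{Guarantees}\label{sec:res}

\subsection{Recombination of Two States}

Let $C_S$ be the state that equals $A$ on $S$ and $B$ on $\bar S$. We measure the interaction across this cut in two ways. For a general model, let
\[
J_{ii'}=\max_t|\partial_i\partial_{i'}W(t)|,\qquad J^+_{ii'}=\max\{0,\max_t\partial_i\partial_{i'}W(t)\}.
\]
For LDA, let $\mu_c(S)=\sum_{i\in S}|D_{ic}|$. This is the amount by which $A$ and $B$ disagree about count $c$ on the tokens of $S$.

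\begin{theorem}\label{thm:main}
Consider either of the following settings.
\begin{enumerate}
\item[(a)] The model is arbitrary, $\Lambda\ge\max\{1,\max_i\sum_{i'}J_{ii'}\}$, and $\Phi(S)=\sum_{i\in S,\,i'\in\bar S}J^+_{ii'}$.
\item[(b)] The model is LDA, $\gamma=4\lambda$, $\Lambda=24\lambda$, and $\Phi(S)=5\lambda\sum_c\min\{\mu_c(S),\mu_c(\bar S)\}$.
\end{enumerate}
Let $0<\eps\le1$, $\beta=3/\eps$, $m\ge18\gamma\Lambda/\eps^2$ and $L\ge14\gamma\Lambda^2/\eps^3$. Then for all states $A$ and $B$, the output of PQAVB satisfies
\[
E(\hat q)\le\min_S\big\{E(C_S)+\Phi(S)\big\}+\eps N .
\]
\end{theorem}

\begin{proof}
Take the iteration given by Lemma~\ref{lem:conv}, and fix $S$ and $j\in\{1,\dots,m\}$. The state $C_S$ corresponds to the vertex that is $0$ on $S$ and $1$ on $\bar S$. We join this vertex to $t_j$ by a piecewise linear path $y$ in two stages.
\begin{itemize}
\item In stage 1, the coordinates in $S$ stay at $0$, and those in $\bar S$ follow $t_{m+1},t_m,\dots,t_j$.
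\item In stage 2, the coordinates in $\bar S$ stay at $t_j$, and those in $S$ follow $t_0,t_1,\dots,t_j$.
\end{itemize}
In either stage, a segment has label $l$ if its moving coordinates end at $t_l$. Their increments on it are $-\pi_i(l)$ in stage 1 and $\pi_i(l-1)$ in stage 2. Therefore $\int g_l\cdot dy=\Theta_j$, where $l$ is the label of the current segment. It follows that
\begin{equation}
W(t_j)-E(C_S)=\Theta_j+\mathrm{err}_j,\qquad
\mathrm{err}_j=\int\big(\nabla W(y)-\nabla W(t_l^-)\big)\cdot dy.\label{eq:path}
\end{equation}
Appendix~\ref{app:err} shows that in both settings
\begin{equation}
\mathrm{err}_j\le\Phi(S)+\Lambda\sum_ie_i.\label{eq:err}
\end{equation}
We also have $E(\hat q)\le E(q(t_j))\le W(t_j)$ for every $j$. Averaging \eqref{eq:path} over $j$ and using Lemmas~\ref{lem:conv} and~\ref{lem:shift} gives
\[
E(\hat q)\le E(C_S)+\Phi(S)+N\Big(\frac1\beta+\frac{2\Lambda\gamma\beta}m+\Lambda\sqrt{\frac{\gamma\beta}{2L}}\Big).
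\]
Each of the three terms in parentheses is at most $\eps/3$.
\end{proof}

We call $\eps$ the \emph{accuracy} of the run. In LDA a run costs $O(\lambda^5\eps^{-5}\sum_i|\cK_i|)$ operations. For standard LDA with fixed $\alpha$, $\eta$ and $\eps$, this is $NK$ up to logarithmic factors. The situation of Section~\ref{sec:mot} is covered by the following special case, in which different groups may share documents and words.

\begin{corollary}
In LDA, divide the topics into $P$ groups and assign every token to one of the groups. Let $\mu_{\rm out}$ be the sum of $|A_{ik}-B_{ik}|$ over all pairs in which topic $k$ is outside the group of token $i$. Then $E(\hat q)$ is at most $15\lambda\mu_{\rm out}+\eps N$ above the best of the $2^P$ states that choose $A$ or $B$ for each group. This holds for all such divisions at once.
\end{corollary}
\begin{proof}
Let $S$ be a union of token groups. For each count, bound the minimum in $\Phi(S)$ by the side that does not contain the group of its topic. Each term of $\mu_{\rm out}$ is then used at most three times.
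\end{proof}

\subsection{Approaching the Global Optimum}

\emph{Iterated PQAVB} starts from any state $X$. In each round it draws a state $Y$ whose components $Y_i$ are independent and uniform on the simplex over $\cK_i$. It then replaces $X$ by the output of PQAVB with $A=X$ and $B=Y$.

Call a corpus \emph{$(\delta,s)$-decomposable} if, after at most $\delta N$ tokens are set aside, the rest can be divided into groups of at most $s$ tokens such that tokens in different groups have no admissible topic in common.

\begin{theorem}\label{thm:global}
Let $0<\eps\le1$. Consider LDA with $|\cK_i|\le r$ on a $(\delta,s)$-decomposable corpus, where $\delta=\eps/(136\lambda r)$. Put $\zeta=\eps/(16\lambda)$ and $u=\zeta^{(r-1)s}$. After $\lceil u^{-1}\log(1/\zeta)\rceil$ rounds of accuracy $u\eps/4$, iterated PQAVB satisfies
\[
\bbE\,E(X)\le E^*+\eps N .
\]
For fixed $\lambda$, $r$, $s$ and $\eps$, the total cost is $O(N)$.
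\end{theorem}

\begin{proof}
Let $q^*$ minimize $E$, and condition on the state $X$ at the start of a round. Call a group \emph{good} if each of its tokens has $Y_i=(1-\zeta)q_i^*+\zeta Y_i'$ for some distribution $Y_i'$ on $\cK_i$. For one token this has probability $\zeta^{|\cK_i|-1}$, so a group is good with probability at least $u$. Using independent coins, which belong only to the analysis, select among the good groups so that each group is selected with probability exactly $u$. Let $\bar S$ consist of the tokens of the selected groups.

Let $\hat Y$ equal $X$ on the tokens set aside. On each group, let it have the law of $Y$ conditioned on that group being good. Different groups contribute to different counts, so the changes in energy caused by replacing $X$ on different groups add up. Hence
\[
\bbE\,E(C_S)-E(X)=u\big(\bbE\,E(\hat Y)-E(X)\big).
\]
Now pass from $q^*$ to $\hat Y$ one token at a time. A token set aside raises $E$ by at most $4\lambda$. Any other token raises $U$ by at most $3\lambda\zeta$ and, by concavity, lowers $H$ by at most $\lambda\zeta$. Thus $E(\hat Y)\le E^*+4\lambda(\delta+\zeta)N$.

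If $\mu_c(\bar S)>0$, the topic of $c$ is admissible in a selected group, and then only tokens set aside contribute to $\mu_c(S)$. Such a token has at most $r$ topics, each admissible in at most one group. It therefore contributes with probability at most $ru$, and its total contribution is at most $\sum_c|D_{ic}|\le6$. Thus $\bbE\,\Phi(S)\le30\lambda ru\delta N$.

By Theorem~\ref{thm:main}(b), the next state $X'$ satisfies
\begin{align*}
\bbE\,E(X')-E^*&\le(1-u)\big(E(X)-E^*\big)+uN\big(34\lambda r\delta+4\lambda\zeta+\eps/4\big)\\
&=(1-u)\big(E(X)-E^*\big)+\tfrac34u\eps N .
\end{align*}
The initial gap is at most $4\lambda N$. After the stated number of rounds the expected gap is at most $4\lambda\zeta N+\frac34\eps N=\eps N$.
\end{proof}

For example, suppose that the graph joining each token to its admissible topics is planar with degree at most $\Delta$. In a planar graph with $n$ vertices, one can remove $O(n/\sqrt s)$ vertices so that every remaining component has at most $s$ vertices \citep{Lipton80}. Here $n\le(\Delta+1)N$, ignoring unused topics. Set aside the removed tokens and the tokens adjacent to removed topics. This shows that the corpus is $(\delta,O(\Delta^4/\delta^2))$-decomposable for every $\delta$. If $\alpha$, $\eta$ and $\Delta$ are fixed and the sizes $|V_k|$ are bounded, then $\lambda$ is bounded, and iterated PQAVB is a linear-time approximation scheme for $E^*/N$.

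\subsection{Comparison with SAVB and QAVB}

Given a graph of maximum degree at most five, we define its \emph{graph corpus}. There is one document. Each vertex is a topic, and each edge is a token of a word of its own. The set $V_k$ consists of the words on the edges at $k$, padded with unused words to size five. We take $\eta=1$ and $0<\alpha\le1$, so that $\lambda=O(1/\alpha)$. By \eqref{eq:lda},
\begin{equation}
E(q)=\text{const}+\sum_k\varphi(n_k)+\sum_i\chi(q_i),\label{eq:graph}
\end{equation}
where
\[
\varphi(n)=\Psi(\alpha)-\Psi(\alpha+n)+\Psi(5+n)-\Psi(5),\qquad
\chi(q_i)=-\sum_{k\in\cK_i}\Psi(1+q_{ik})-H(q_i).
\]
The function $\varphi$ is increasing and concave with $\varphi(0)=0$, and hence subadditive. Since $\Psi\le0$ on $[1,2]$, we have $\chi\ge-\log2$, and $\chi=0$ at point masses.

A \emph{spider} consists of a centre joined to five knees, each of which is joined to a foot of its own. Take $M$ spiders, and join the fifth knee of each to the first knee of the next. The graph corpus of this tree is the \emph{spider corpus}. It has $N=11M-1$ tokens and $K=11M$ topics.

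We allow the earlier methods any M step of the form
\[
q(\btheta)\propto p(\btheta)^{b_0}\exp\Big\{b\sum_{i,k}q_{ik}\log p(x_i,z_i=k|\btheta)\Big\},\qquad b_0,b\ge0,
\]
that defines a distribution. This includes tempering with and without the prior. With $h$ the resulting fields and $b',f\ge0$, their E steps on $\cK_i$ are as follows.
\begin{itemize}
\item SAVB sets $q_{ik}\propto\exp(b'h_{ik})$.
\item Static QAVB takes $q_i$ proportional to the diagonal of $\exp(b'\,\mathrm{diag}(h_i)+O_i)$. The matrix $O_i$ is the driver restricted to the admissible classes, and may be any real symmetric matrix with zero diagonal.
\item QAVB has a ring of $m_0$ replicas and sets
\[
q_{j,i,k}\propto\exp\big\{b'h_{j,i,k}+f\,(q_{j-1,i,\rho_j^-(k)}+q_{j+1,i,\rho_j^+(k)})\big\}.
\]
The projection $\rho_j^\pm(k)$ is either $k$ or a class $k'$ that maximized $\sum_iq_{j,i,k}\,q_{j\pm1,i,k'}$ at some earlier time.
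\end{itemize}
For the first two methods we put $m_0=1$. A run begins with an M step from a state whose components are independent over tokens and replicas, each with a law that is symmetric in its two admissible topics. This covers the usual random starts and the uniform start. The parameters may change arbitrarily during the run, even adaptively, and the run may have any length.

\begin{theorem}\label{thm:sep}
Let $\alpha<\alpha_0=3\cdot10^{-8}$ and $\kappa=32^{-m_0}/176$. The following hold for the spider corpus.
\begin{enumerate}
\item[(i)] Make at most $e^{\kappa N}$ runs of SAVB, static QAVB or QAVB. With probability at least $1-e^{-\kappa N}$, every state visited has energy at least $E^*+8\kappa N\log(\alpha_0/\alpha)$.
\item[(ii)] For fixed $\alpha$ and any fixed $\eps>0$, iterated PQAVB reaches expected energy at most $E^*+\eps N$ in time $O(N)$.
\item[(iii)] One deterministic run of PQAVB reaches energy at most $E^*+N$ in time $O(N\alpha^{-8})$. The same is true on the corpus of every bipartite graph of maximum degree at most five.
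\end{enumerate}
\end{theorem}

In particular, with the common choice $\alpha=1/K$, the earlier methods lose $\Omega(\log N)$ per token, while one polynomial-time run of PQAVB loses at most $1$.

\begin{proof}
(i) Call a spider \emph{trapped} if, in every replica, each of the five tokens at its centre $o$ gives probability at least $1/2$ to $o$. We first show that a trapped spider stays trapped.

The M step gives, up to a term that does not depend on $k$,
\[
h_{ik}=\psi(a+bn_k)-\psi(5+bn_k)+\psi(1+bq_{ik}),\qquad a=1+b_0(\alpha-1)\le1 .
\]
Since $\psi'$ is positive and decreasing, this is nondecreasing in both $n_k$ and $q_{ik}$. Let token $i$ join $o$ to a knee $k$ in a trapped spider. A knee has at most two other edges, so $n_k\le5/2\le n_o$. Also $q_{ik}\le q_{io}$. Hence $h_{io}\ge h_{ik}$, and SAVB keeps $q_{io}\ge1/2$.

The same holds for static QAVB. Indeed, the exponential of $\left(\begin{smallmatrix}x&y\\y&-x\end{smallmatrix}\right)$ has diagonal entries $\cosh R\pm(x/R)\sinh R$, where $R^2=x^2+y^2$, so the larger field receives the larger probability.

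For QAVB, the overlap of $o$ with itself in a neighbouring replica is at least $5/4$, and its overlap with any other topic is at most $1/2$. Thus $\rho_j^\pm(o)=o$. In the neighbouring replicas, $o$ is a most probable topic of token $i$. The interaction term of $o$ is therefore at least that of $k$, whatever $\rho_j^\pm(k)$ may be, and again $q_{io}\ge1/2$.

Next we bound the energy of a state with trapped spiders. In each trapped spider, assign every edge at a knee wholly to that knee. An edge that links two trapped spiders may go to either end. Topics outside the trapped spiders only lose mass, so their terms in \eqref{eq:graph} do not increase.

Before this change, the centre contributes at least $\varphi(2)\ge\log(15/\alpha)$. By subadditivity, each knee together with its foot contributes at least $\varphi(1)$. After the change, the centre and the feet contribute zero, three knees contribute at most $\varphi(2)\le\varphi(1)+\log6$, and two contribute at most $\varphi(3)\le\varphi(1)+\log21$. At most twelve tokens change, and each raises $\chi$ by at most $\log2$. The energy therefore falls by at least
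\[
\log\frac{15}{6^3\cdot21^2\cdot2^{12}\,\alpha}\ge\log\frac{\alpha_0}\alpha
\]
for each trapped spider.

At the start, the spiders are trapped independently, each with probability at least $u_0=32^{-m_0}$. By the Chernoff bound, at least $u_0M/2\ge8\kappa N$ of them are trapped, except with probability $e^{-u_0M/8}\le e^{-2\kappa N}$. A union bound over the runs proves (i).

(ii) The token--topic graph is a tree of degree at most five, so Theorem~\ref{thm:global} applies.

(iii) Let $A$ assign every edge to its end on one side of the bipartition, and let $B$ assign it to the other end. Then every hard state is some $C_S$. For each topic $k$, all nonzero $D_{ik}$ have the same sign. Hence, for $i\ne i'$,
\[
\partial_i\partial_{i'}W=\sum_k\varphi''(n_k)D_{ik}D_{i'k}\le0,
\]
and $\Phi=0$ in Theorem~\ref{thm:main}(a). We can take $\gamma=O(1/\alpha)$ and $\Lambda=O(1/\alpha^2)$, so $mL=O(\alpha^{-8})$ for $\eps=0.3$. The concave function $U$ attains its minimum at a hard state, and the entropy is at most $N\log2$. Thus $\min_SE(C_S)\le E^*+N\log2$, and $0.3+\log2<1$.
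\end{proof}

Neither input in (iii) is close to optimal on the spider corpus. The centres of consecutive spiders lie on opposite sides of the bipartition, so each of $A$ and $B$ has at least $\lfloor M/2\rfloor$ trapped spiders.

Finally, some restriction is needed in both of our general guarantees.

\begin{proposition}
There is a constant $\alpha>0$ for which it is NP-hard, given a graph corpus, to find a state whose energy is at most $N$ above that of the best hard state.
\end{proposition}
\begin{proof}
Take a cubic graph whose minimum vertex cover has size $\nu$, so that $N\le3\nu$. Omit the constant in \eqref{eq:graph}. Assigning the edges to a minimum cover gives energy at most $\nu\varphi(3)$. For any state $q$, the set $\{k:n_k\ge1/2\}$ is a vertex cover, and if its size is $\nu'$ then $E(q)\ge\nu'\varphi(1/2)-N\log2$. A state as in the proposition therefore gives $\nu'\le\nu\,(\varphi(3)+6)/\varphi(1/2)$. As $\alpha\to0$, both $\varphi(3)$ and $\varphi(1/2)$ equal $\log(1/\alpha)+O(1)$, so the ratio tends to one. But there is a constant factor greater than one within which vertex cover on cubic graphs is NP-hard to approximate \citep{Alimonti00}.
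\end{proof}

If $A$ and $B$ assign every edge to opposite ends, their recombinations are all the hard states. So, unless NP-hard problems have efficient randomized algorithms, no efficient method satisfies Theorem~\ref{thm:main} without a cut term, or Theorem~\ref{thm:global} without an assumption on the corpus.

\section{Conclusion}\label{sec:con}

We derived PQAVB by pinning the ends of the Suzuki--Trotter chain and applying VB to the flip times of the data points. It uses the ordinary VB-M step and a closed-form E step. It provably recombines two local optima, it approaches the global optimum on decomposable corpora, and on the spider corpus it is exponentially faster than restarting SAVB or either earlier form of QAVB. The last result also shows that slow annealing does not by itself lead the earlier forms of QAVB to the global optimum.

These results have limits. We report no experiments, and our constants are large; in particular, the cost in Theorem~\ref{thm:global} is exponential in $s$. Theorem~\ref{thm:main} holds for standard LDA, but the size of its cut term on natural text is an empirical question. The separation uses prescribed word sets and, for QAVB, a fixed number of replicas. A separation for fully supported symmetric priors remains open, as does a guarantee for a chain pinned to more than two states at once.

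\appendix
\section{Details of the Error Bound}\label{app:err}

We prove \eqref{eq:err} using two facts about the path $y$. Every coordinate is monotone along it. On a segment with label $l$, every moving coordinate satisfies $|y_i-t_{l,i}^-|\le e_i$.

\subsection{General models}

On a segment with label $l$, let $\tilde y$ be $y$ with its resting coordinates replaced by those of $t_l$. Then $|\tilde y_i-t_{l,i}^-|\le e_i$ for all $i$. Each coordinate travels a distance of at most one and $J$ is symmetric, so
\[
\int\big(\nabla W(\tilde y)-\nabla W(t_l^-)\big)\cdot dy\le\sum_{i,i'}J_{ii'}e_{i'}\le\Lambda\sum_ie_i .
\]
It remains to bound $\int(\nabla W(y)-\nabla W(\tilde y))\cdot dy$.

In stage 1 we have $0\le\tilde y_i-y_i\le1$ for $i\in S$. Hence $\partial_{i'}W(\tilde y)-\partial_{i'}W(y)\le\sum_{i\in S}J^+_{ii'}$ for $i'\in\bar S$. The coordinate $y_{i'}$ decreases by $1-t_{j,i'}$ in total. This stage therefore contributes at most $\sum_{i\in S,i'\in\bar S}J^+_{ii'}(1-t_{j,i'})$.

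In stage 2 we have $l\le j$, so $0\le y_{i'}-\tilde y_{i'}\le t_{j,i'}$ for $i'\in\bar S$. Hence $\partial_iW(y)-\partial_iW(\tilde y)\le\sum_{i'\in\bar S}J^+_{ii'}t_{j,i'}$ for $i\in S$. The coordinate $y_i$ increases by at most one. This stage therefore contributes at most $\sum_{i\in S,i'\in\bar S}J^+_{ii'}t_{j,i'}$.

The two contributions add up to $\Phi(S)$, which proves \eqref{eq:err} in setting (a).

\subsection{LDA}

A bound through second derivatives would grow with the document lengths and word frequencies. The following lemma avoids this.

\begin{lemma}\label{lem:int}
Let $F$ be nondecreasing and concave on $[0,\infty)$, with $\sup F-F(0)\le\lambda$. Along a path, let $n=n_\uparrow+n_\downarrow$, where both terms are nonnegative, continuous and piecewise linear, $n_\uparrow$ is nondecreasing, and $n_\downarrow$ is nonincreasing. Let $n'\ge0$ be piecewise constant with $|n-n'|\le\theta$. Then
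\[
\int|F(n)-F(n')|\,|dn|\le4\lambda\theta .
\]
\end{lemma}
\begin{proof}
Put $\omega(v)=F((v-\theta)_++\theta)-F((v-\theta)_+)$. By concavity, $\omega$ is nonincreasing. The interval between $n$ and $n'$ has length at most $\theta$ and left end at least $(n-\theta)_+$, so $|F(n)-F(n')|\le\omega(n)$. Since $n\ge n_\uparrow$ and $n\ge n_\downarrow$, the integral is at most
\[
\int\omega(n_\uparrow)\,dn_\uparrow+\int\omega(n_\downarrow)\,|dn_\downarrow|\le2\int_0^\infty\omega(v)\,dv .
\]
Finally,
\[
\int_0^\infty\omega(v)\,dv=\theta\big(F(\theta)-F(0)\big)+\int_0^\theta\big(\sup F-F(z)\big)dz\le2\lambda\theta.\qedhere
\]
\end{proof}

Write $n_c(y)=\sum_i(A_{ic}+y_iD_{ic})$. The linear part of $W$ cancels in $\mathrm{err}_j$, so \eqref{eq:lda} gives
\[
\mathrm{err}_j\le\sum_c\int\big|\psi(a_c+n_c(y))-\psi(a_c+n_c(t_l^-))\big|\,|dn_c(y)| .
\]
Fix $c$ and let $\mu=\min\{\mu_c(S),\mu_c(\bar S)\}$. Call a side that attains this minimum the \emph{light} side.

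In the stage where the light side moves, $n_c(y)$ has total variation at most $\mu$, and the integrand is at most $\lambda$. This stage contributes at most $\lambda\mu$.

In the other stage the light side rests, so
\[
|n_c(y)-n_c(t_l^-)|\le\mu+\sum_i|D_{ic}|e_i .
\]
Each term $A_{ic}+y_iD_{ic}$ is nonnegative and monotone along the path, so $n_c(y)$ splits as Lemma~\ref{lem:int} requires. Apply the lemma with $F(z)=\psi(a_c+\min\{z,\bar n_c\})$, where $\bar n_c$ is the largest value of $n_c(q)$ over all states. If $n_c$ cannot vanish, we first subtract its smallest possible value, which comes from tokens with a single admissible topic, and add that value to $a_c$. This stage then contributes at most $4\lambda(\mu+\sum_i|D_{ic}|e_i)$.

Summing over $c$ and using $\sum_c|D_{ic}|\le6$, we obtain
\[
\mathrm{err}_j\le5\lambda\sum_c\min\{\mu_c(S),\mu_c(\bar S)\}+24\lambda\sum_ie_i ,
\]
which is \eqref{eq:err} in setting (b).

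\end{document}
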